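\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\newtheorem{claim}{}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{corollary}[claim]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The isometries of noncommutative Hardy spaces]
{The isometries of noncommutative Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all linear isometries, surjective or not, from the Hardy
space $H^p(A)$ of a finite maximal subdiagonal algebra into a
semifinite noncommutative $L^p$ space, for $1\le p<\infty$ and
$p\neq 2,4,6$. Each is the restriction of a weighted Jordan
*-homomorphism on the $C^*$-envelope of $A$. Nothing is assumed about
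matrix norms. The statement is false for each of the three excluded
exponents, already for $2\times2$ triangular matrices. The first
part of the paper uses logmodularity to show that $A$ is spanned by
unitaries and by partial isometries of square zero. The second part
determines what an isometry can do to such elements.
\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns linear isometries on the Hardy spaces $H^p(A)$ of
Arveson's finite maximal subdiagonal algebras $A\subset M$
\cite{Arv}. These `noncommutative $H^\infty$ algebras' include
$H^\infty(\mathbb D)$, the weak* Dirichlet algebras, the upper
triangular matrices, nest subalgebras of finite von Neumann algebras,
and the algebras generated by positive cones of left ordered groups.

Blecher and Labuschagne \cite{BL} showed that such an algebra, being
logmodular, has $M$ as its $C^*$-envelope. They also characterized
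the nonsurjective complete isometries between operator algebras, and
they pointed to a further goal: to recognize the isometries of Hardy
algebras, and above all of the noncommutative ones, as composition
operators. The classical model for a result of this kind is Forelli's
theorem.

\begin{theorem}\cite{For}\label{forelli}
Let $1\le p<\infty$ and $p\ne2$. Every linear isometry $T$ of
$H^p(\mathbb D)$ into itself has the form
$$T(f)\;=\;T(1)\,(f\circ\varphi)$$
for an inner function $\varphi$.
\end{theorem}

In other words, the norm remembers the product, and a map given only
on analytic functions comes from a transformation of the boundary.
Rudin \cite{Rud} proved a corresponding result for arbitrary algebras
of bounded functions; see also Plotkin \cite{Plo}.

In the noncommutative case Yeadon \cite{Yea} described the isometries
that are defined on all of $L^p(M)$. His method rests on Clarkson's
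inequality and on pairs of elements with orthogonal supports, and a
Hardy space need not contain any such pair. For unital maps on
subspaces and subalgebras, de la Salle \cite{dlS} extended the
theorems of Rudin and Plotkin under hypotheses on the matrix norms.
Anoussis and Katavolos \cite{AK} treated surjective isometries of the
Schatten classes of nest algebras. A description of the isometries of
general noncommutative Hardy spaces is recorded as unknown in
\cite{FGHS}. We give one for every finite subdiagonal algebra.

\begin{theorem}\label{main}
Let $A$ be a finite maximal subdiagonal algebra in $(M,\tau)$, and
let $N$ be a von Neumann algebra with a faithful normal semifinite
trace $\nu$. Let $1\le p<\infty$ and $p\notin\{2,4,6\}$. For a linear
map $T:H^p(A)\to L^p(N)$ the following are equivalent:
\begin{itemize}
\item[(i)] $T$ is an isometry,
\item[(ii)] $T$ is the restriction of a linear isometry
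$L^p(M)\to L^p(N)$,
\item[(iii)] $T$ is bounded, and there is a normal 1-1 Jordan
*-homomorphism $J:M\to N$ such that
$$T(a)\;=\;T(1)\,J(a),\qquad a\in A,$$
where $b=|T(1)|$ commutes with $J(M)$, has support $J(1)$, and
satisfies $\nu(b^pJ(\cdot))=\tau$.
\end{itemize}
For $p=4$ and $p=6$ these conditions remain equivalent if every
projection in $M$ invariant under $A$ is central. They are not
equivalent for these exponents if $A$ is the algebra of upper
triangular $2\times2$ matrices.
\end{theorem}

The exponents $4$ and $6$ have no counterpart in Theorem
\ref{forelli}. The restriction $p<\infty$ is needed too, since every
Banach space embeds isometrically in some $\ell^\infty$ space. In
particular we do not address the problem of \cite{BL} for the
operator norm itself.

Part I is about $A$ alone. We show there that if all invariant
projections are central, then the unit ball of $A$ is the closed
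convex hull of its unitaries. In general $A$ is spanned by a
subalgebra of this kind together with certain partial isometries of
square zero, which we call corners. Logmodularity is the main tool,
because it passes to ultrapowers.

In Part II we follow these two kinds of element through an isometry
$T$. The usual approach is to compare Taylor coefficients of the
norm, and it meets two difficulties. First, the elements $T(a)$ may
be unbounded, and need not commute with the weight $T(1)$. We recover
the commutation from second derivatives of the norm, taken at base
points supplied by factorization. Second, without matrix norms the
fourth order coefficient gives only one linear combination of
$\|a^2\|_2^2$ and $\|a\|_4^4$, and does not separate them. If $p$ is
not an even integer we use instead the singularities of the norm. If
$p$ is even we obtain a second combination from another base point.
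The resulting linear system has determinant proportional to
$(p-4)(p-6)$.

\vspace{3 mm}

We now fix notation and collect the facts that we shall quote.
Throughout, $\tau$ is a faithful normal tracial state on $M$, and
$q=p/2$. Let $A$ be a weak* closed unital subalgebra of $M$, put
$D=A\cap A^*$, and let $\Phi$ be the $\tau$-preserving conditional
expectation onto $D$. Then $A$ is {\em tracial} if $\Phi$ is
multiplicative on $A$. It is a finite maximal subdiagonal algebra, or
{\em subdiagonal} for short, if in addition $A+A^*$ is weak* dense in
$M$. We write $H^p(A)$ for the closure of $A$ in $L^p(M)$. An
{\em inner} element is a unitary of $M$ which lies in $A$.
\begin{itemize}
\item[(F1)] A subdiagonal algebra has {\em factorization}: each
invertible positive element of $M$ equals $h^*h$, and also $kk^*$,
for some $h,k$ which are invertible in $A$ \cite{Arv}.
\item[(F2)] If $A$ is subdiagonal, $x\in M$, and $\tau(xa)=0$ for all
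$a\in A\cap\ker\Phi$, then $x\in A$ \cite{Arv,Exe}.
\item[(F3)] A tracial algebra with factorization is subdiagonal
\cite{BL2}.
\end{itemize}

For noncommutative $L^p$ spaces we refer to \cite{PX}. We use
H\"older's inequality, and the continuity of $x\mapsto|x|^r$ from
$L^p$ to $L^{p/r}$ for $0<r\le p$ \cite{Ric}. We write $\rk x$ for
the trace of the support of $|x|$, $e^\perp$ for $1-e$, and
$x\circ y$ for $(xy+yx)/2$. A partial isometry in $N$ extends to a
unitary in $M_2(N)$. Thus, enlarging $N$ when necessary, we may write
any given $x\in L^p(N)$ as $u|x|$ with $u$ unitary. Several
calculations reduce to the following formula for a $2\times2$ matrix
$z$:
\begin{equation}\label{two}
\Tr|z|^p=\lambda_1^q+\lambda_2^q,\quad\text{where}\quad
\lambda_1+\lambda_2=\Tr z^*z,\quad \lambda_1\lambda_2=|\det z|^2.
\end{equation}

\vspace{5 mm}
\begin{center}
{\Large Part I. Logmodularity and the structure of $A$.}
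\end{center}

\section{Inner elements and invariant projections.}

From now on $A$ is subdiagonal in $M$. A projection $e\in M$ is
{\em invariant} if $e^\perp Ae=\{0\}$. Such a projection commutes
with $D$. Since $\tau(exe^\perp a)=0$ for $x\in M$ and $a\in A$, we
see from (F2) that
\begin{equation}\label{corner}
eMe^\perp\subset A .
\end{equation}

\begin{lemma}\label{ultra}
Let $M^\omega$ be a tracial ultrapower of $M$, and let $A^\omega$ be
the weak* closure in $M^\omega$ of the bounded families in $A$. Then
$A^\omega$ is subdiagonal in $M^\omega$.
\end{lemma}

\begin{proof}
The trace preserving expectation onto $D^\omega\subset A^\omega$ acts
coordinatewise, so it is multiplicative on $A^\omega$. As it is
faithful, $D^\omega$ is the whole diagonal of $A^\omega$. Thus
$A^\omega$ is tracial. An invertible positive element of $M^\omega$
lifts to a family of positive elements which is bounded above and
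below, and we may apply (F1) to each coordinate. Now use (F3).
\end{proof}

The proof of the next theorem begins with the perturbation that de
Leeuw and Rudin \cite{dLR} used for the extreme points of
$\Ball(H^\infty)$. It ends with an asymptotic form of the fact that
the invariant projections of a logmodular subalgebra of a factor are
totally ordered \cite{BK}.

\begin{theorem}\label{inner}
Suppose that every invariant projection is central. Then $\Ball(A)$
is the closed convex hull in $L^2(M)$ of the inner elements.
\end{theorem}

\begin{proof}
A bounded closed convex subset of a Hilbert space is the closed
convex hull of its strongly exposed points \cite{Lin}. So let $a$ be
a strongly exposed point of $\Ball(A)\subset L^2(M)$, and suppose
that $a$ is not unitary.

By (F1) there are $h_n,k_n\in A$ with $h_n^*h_n=1-|a|+\frac1n$ and
$k_nk_n^*=1-|a^*|+\frac1n$. Write $a=w|a|$ with $w$ a unitary in $M$.
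For $y\in\Ball(A)$ the element
$$a\pm k_nyh_n=\begin{bmatrix}|a^*|^{1/2}&k_n\end{bmatrix}
\begin{bmatrix}w&0\\0&\pm y\end{bmatrix}
\begin{bmatrix}|a|^{1/2}\\h_n\end{bmatrix}$$
has norm at most $1+\frac1n$. Since $a$ is strongly exposed,
$\|k_nyh_n\|_2\to0$ uniformly in $y$. Choose $\epsilon>0$ so that
$f=1_{[0,1-\epsilon]}(|a|)\neq0$. The corresponding spectral
projection of $|a^*|$ is $wfw^*$. Conjugating these two projections
by the polar parts of $h_n$ and $k_n^*$ respectively, we obtain
unitary conjugates $f_n,g_n$ of $f$ with $\|g_nyf_n\|_2\to0$
uniformly for $y\in\Ball(A)$.

Fix a free ultrafilter $\omega$ on $\mathbb N$; all limits below are
taken along $\omega$. In $M^\omega$, the join of the range
projections of the elements of $A^\omega(f_n)$ is an invariant
projection. Represent it by projections $e_n$. Then
\begin{equation}\label{asy}
(f_n)\le(e_n)\le1-(g_n),\qquad
\lim_n\ \sup_{y\in\Ball(A)}\|e_n^\perp ye_n\|_2=0 .
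\end{equation}

Let $t$ be the weak* limit of $e_n$. We claim that $t$ is central.
For $x,y\in A$ we have
$$\tau((tx-xt)y)=\lim_n\tau(e_nxe_n^\perp y)=0,\qquad
\tau(x^*(tx-xt))=\lim_n\|e_nxe_n^\perp\|_2^2\ge0 .$$
By (F2), the selfadjoint operator $x\mapsto tx-xt$ on $L^2(M)$
therefore leaves $H^2(A)$ invariant, and it is positive there. If
$e=1_{(s,\infty)}(t)$, then $e^\perp L^2(M)e$ lies in the spectral
subspace of this operator for $(-\infty,0)$, and so is orthogonal to
$A$. Thus each such $e$ is invariant, hence central. This proves the
claim.

Next we form the ultrapower over $\mathbb N^2$ associated with
$\lim_m\lim_n$. By \eqref{asy}, the families $(e_n)_{m,n}$ and
$(e_m)_{m,n}$ define invariant projections $E$ and $E'$ there. Lemma
\ref{ultra} and \eqref{corner} give $E'^\perp E\,u\,E^\perp E'=0$ for
every $u$. Hence
$$\lim_m\lim_n\tau(e_m^\perp e_n\,u_{mn}\,e_n^\perp e_m\,u_{mn}^*)=0$$
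for every choice of unitaries $u_{mn}\in M$. Let $Z$ be the center
valued trace of $M$. Since $Z(x)$ is in the closed convex hull of the
unitary conjugates of $x$, it follows that
$$\lim_m\lim_n\tau\big(Z(e_m^\perp e_n)\,Z(e_n^\perp e_m)\big)=0 .$$
Put $\alpha_n=Z(e_n)$. Both factors in the last expression dominate
the positive element $\alpha_m\wedge\alpha_n-Z(e_me_n)$. Therefore
$\lim_m\lim_n\tau(\alpha_m\wedge\alpha_n)=\tau(t^2)$. Since $t$ is
central, $\alpha_n\to t$ weak*, and so
$\lim_m\lim_n\tau(\alpha_m\alpha_n)=\tau(t^2)$ too. However,
$$\alpha_m\wedge\alpha_n-\alpha_m\alpha_n
=(\alpha_m\wedge\alpha_n)(1-\alpha_m\vee\alpha_n),$$
and by \eqref{asy} both factors on the right dominate $Z(f)$ in the
ultrapower. Thus $\tau(Z(f)^2)=0$, contradicting $f\neq0$.
\end{proof}

Let $C$ be an abelian von Neumann subalgebra of $M$. By a
{\em $C$-corner} we mean a partial isometry $x\in A$ such that
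$x=exe^\perp$ for some projection $e\in C$.

\begin{theorem}\label{struct}
There are a central projection $z$, an invariant projection
$e_0\le z$, and an abelian von Neumann algebra $C$ with
$e_0\in C\subset M$, such that the following hold for $M_1=C'\cap M$
and $A_1=A\cap M_1$:
\begin{itemize}
\item[(i)] $e_0$ and $z-e_0$ both have central support $z$, and
$z^\perp M\subset M_1$,
\item[(ii)] $A_1$ is subdiagonal in $M_1$, and every projection in
$M_1$ invariant under $A_1$ is central in $M_1$,
\item[(iii)] $A_1$ and the $C$-corners span a weak* dense subspace of
$A$.
\end{itemize}
\end{theorem}

\begin{proof}
Take a maximal family of nonzero invariant projections $e_i$ whose
central supports $z_i$ are orthogonal, and for which $z_i-e_i$ also
has central support $z_i$. Put $e_0=\sum e_i$ and $z=\sum z_i$. By
maximality, every invariant projection under $z^\perp$ is central.

For an abelian von Neumann algebra $C\subset(zM+\mathbb C1)\cap D'$,
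let $E_C$ be the trace preserving expectation onto $C'\cap M$. Call
$C$ admissible if $a-E_C(a)$ is in the weak* closed span of the
$C$-corners for each $a\in A$. In that case $E_C(A)=A\cap C'$. This
algebra contains $D$, and it is subdiagonal in $C'\cap M$.

Suppose that $C$ is admissible, and that $f\le z$ is a projection in
$C'\cap M$ which is invariant under $A\cap C'$. Let $\tilde C$ be
generated by $C$ and $f$. Then
$E_{\tilde C}(a)=E_C(a)-fE_C(a)f^\perp$ for $a\in A$. By
\eqref{corner}, $f(C'\cap M)f^\perp$ is contained in $A$, and it is
the closed span of its partial isometries. So $\tilde C$ is
admissible. In particular, starting from $\mathbb C1$, the algebra
generated by $e_0$ is admissible.

The algebra generated by a chain of admissible algebras is
admissible, since the corresponding expectations converge pointwise
in $L^2(M)$. Thus there is a maximal admissible $C$ containing $e_0$.
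It satisfies (i) and (iii). If $f\in M_1$ is invariant under $A_1$,
then $fz\in C$ by the last paragraph. Also $z^\perp A_1=z^\perp A$,
so $fz^\perp$ is invariant under $A$, and hence is central. This
gives (ii).
\end{proof}

We need two more consequences of factorization. The use of an annulus
in the first is borrowed from Douglas and Rudin \cite{DR}.

\begin{lemma}\label{approx}
\begin{itemize}
\item[(1)] If $e$ is a central projection of $M$, then there are
inner elements $w_n$ such that the norm distance from $w_ne$ to $A$
tends to $0$.
\item[(2)] Every $c\in M_+$ is a weak limit in $L^2(M)$ of positive
elements of the form $\re a$ with $a\in A$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose $h$ invertible in $A$ with $|h|=1+e$. Then $h$ is normal,
with spectrum in the boundary of $R=\{1\le|\zeta|\le2\}$. We have
$e=\chi(h)$, where $\chi$ is the indicator of the outer circle. By
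Laurent expansion, $\psi(h)\in A$ whenever $\psi$ is holomorphic near
$R$. Let $\varphi$ be an Ahlfors function of $R$. It is holomorphic
near $R$, unimodular on $\partial R$, and vanishes at an interior
point $\zeta_0$. By Runge's theorem $\chi$ is a uniform limit on
$\partial R$ of rational functions $r$ with poles in
$\{0,\zeta_0,\infty\}$. For each such $r$, the function $\varphi^nr$
is holomorphic near $R$ when $n$ is large. Take $w_n=\varphi(h)^n$.

(2) We may assume that $c\le1$. For $0<s\le\frac12$ choose $h$
invertible in $A$ with $h^*h=1-sc$. Multiplying by a unitary of $D$,
we arrange that $d=\Phi(h)\geq0$. Since $d^{-1}=\Phi(h^{-1})$,
$$\tau(d^{-2})\le\tau((1-sc)^{-1})\le1+s\tau(c)+2s^2 .$$
By convexity $\tau(d)\ge\tau(d^{-2})^{-1/2}\ge1-\frac s2\tau(c)-s^2$.
Hence $\|1-h\|_2^2=2-s\tau(c)-2\tau(d)\le2s^2$. Thus the elements
$a_s=2(1-h)/s$ are bounded in $L^2(M)$. Their real parts
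$c+|1-h|^2/s$ are positive, and tend to $c$ in $L^1(M)$ as $s\to0$.
\end{proof}

\vspace{5 mm}
\begin{center}
{\Large Part II. Characterization of the isometries.}
\end{center}

\section{Derivatives and singularities of the $L^p$ norm.}

We begin with Taylor coefficients, as in \cite{For,Rud,dlS}. For
$a\in M$ and small $\zeta$, the function
$\|1+\zeta a\|_p^p=\tau((|1+\zeta a|^2)^q)$ is a power series in
$\zeta$ and $\bar\zeta$. The coefficient of $\zeta^j\bar\zeta^k$ is a
universal linear combination of traces of words with $j$ letters $a$
and $k$ letters $a^*$. If $j+k\le3$ there is only one such word up to
cyclic order, and the scalar case shows that the coefficient is
$\binom qj\binom qk\tau(a^ja^{*k})$. If $j=k=2$ there are two words.
Testing on $a=1$, and on a matrix unit by means of \eqref{two}, we
find that the coefficient of $|\zeta|^4$ is
\begin{equation}\label{four}
\frac{q^2(q-1)}{12}\Big((q+1)\|a\|_4^4+2(q-2)\|a^2\|_2^2\Big).
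\end{equation}
If $p\ge4$ is an even integer the series is a polynomial, and this
holds for all $a\in L^p(M)$.

\begin{lemma}\label{taylor}
Let $p\neq2$, let $S$ be a subspace of $M$ containing $1$, and let
$(N_1,\tau_1)$ be a von Neumann algebra with a faithful normal
tracial state. Let $\theta:S\to N_1$ be a unital linear map which
preserves the $L^p$ norm. Then $\theta$ extends to a *-linear
isometry $\Theta$ from the $L^2$ closure of $S+S^*$ into $L^2(N_1)$.
\begin{itemize}
\item[(1)] If $p\ne4$, then for $s_1,s_2,s_3\in S+S^*$ we have
$$\tau_1\big(\Theta(s_1)(\Theta(s_2)\circ\Theta(s_3))\big)
=\tau\big(s_1(s_2\circ s_3)\big).$$
\item[(2)] If $S+S^*$ is dense in $L^2(M)$ and $\Theta$ is positive
on $M$, then $\Theta$ is a normal trace preserving Jordan
*-homomorphism from $M$ into $N_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparing coefficients, $\theta$ preserves $\tau(aa^*)$, $\tau(a^2)$
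and $\tau(a^2a^*)$, and also $\tau(a^3)$ if $p\neq4$. Polarizing the
first two identities gives $\|\theta(a)+\theta(c)^*\|_2=\|a+c^*\|_2$,
which defines $\Theta$. The other two give
$\tau_1(\Theta(s)^3)=\tau(s^3)$ for selfadjoint $s\in S+S^*$, and (1)
follows by polarization.

In (2), $\Theta$ is unital and positive, so it maps $M$ into $N_1$.
Being a unital $L^2$ isometry it preserves the trace, and hence it is
normal. For selfadjoint $s$, the two sides of Kadison's inequality
$\Theta(s)^2\le\Theta(s^2)$ have the same trace, so they are equal.
\end{proof}

For $x,y\in L^p(N)$ we put
$$Q(x,y)=\lim_{t\to0}t^{-2}\big(\|x+ty\|_p^p+\|x-ty\|_p^p
-2\|x\|_p^p\big),\qquad t\in\mathbb R,$$
whenever this limit exists and is finite. For matrices there is a
familiar formula for $Q$ in terms of divided differences (see
\cite{BCL}, for example). We need it for unbounded elements and at
base points which are not invertible, so we give a proof.

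Let $X\in L^p(N)$ be selfadjoint, with spectral measure $e(\cdot)$.
Suppose that $e(E)ye(F)\in L^2(N)$ for each compact rectangle
$E\times F\subset\mathbb R^2\setminus\{0\}$. (This is automatic for
$p\ge2$, since one of the two projections has finite trace.) Left and
right multiplications commute, so there is a Radon measure $\mu_y$ on
$\mathbb R^2\setminus\{0\}$ with
$$\mu_y(E\times F)=\|e(E)\,y\,e(F)\|_2^2 .$$
In this case we say that $\mu_y$ is defined relative to $X$.

\begin{lemma}\label{hess}
Let $1<p<\infty$, $p\neq2$, and $\phi(s)=|s|^p$. Suppose that
$X,Y\in L^p(N)$ are selfadjoint and that $Q(X,Y)$ exists. Then
$\mu_Y$ is defined relative to $X$, and
$$Q(X,Y)=\int\frac{\phi'(r)-\phi'(s)}{r-s}\,d\mu_Y(r,s).$$
If $p<2$, then also $e(\{0\})Ye(\{0\})=0$.
\end{lemma}

\begin{proof}
Let $e_t(\cdot)$ be the spectral measure of $X_t=X+tY$. Define
measures on $\mathbb R^2\setminus\{0\}$ by
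$\pi_t(E\times F)=\|e_t(E)e(F)\|_2^2$ and
$\mu_t=t^{-2}(r-s)^2\pi_t$. Then
$\mu_t(E\times F)=\|e_t(E)Ye(F)\|_2^2$. The function
$$m(r,s)=\frac{\phi(r)-\phi(s)-\phi'(s)(r-s)}{(r-s)^2}$$
is continuous, strictly positive, and homogeneous of degree $p-2$ on
$\mathbb R^2\setminus\{0\}$. We have
\begin{equation}\label{klein}
\|X_t\|_p^p-\|X\|_p^p-t\,\nu(\phi'(X)Y)=t^2\int m\,d\mu_t .
\end{equation}
The kernel in the statement is $m(r,s)+m(s,r)$, and $\mu_Y$ is
symmetric. So the formula will follow whenever
$\int m\,d\mu_t\to\int m\,d\mu_Y$. By the resolvent identity,
$f(X_t)\to f(X)$ strongly for every bounded continuous $f$.

Suppose that $p>2$, and put $w(r,s)=|r|^{p-2}+|s|^{p-2}$. For bounded
continuous $f$ and $g$,
\begin{multline*}
\int f(r)g(s)w\,d\mu_t=\nu\big(f(X_t)|X_t|^{p-2}Yg(X)Y\big)\\
+\nu\big(f(X_t)Yg(X)|X|^{p-2}Y\big).
\end{multline*}
This tends to the same expression with $t=0$. Thus the finite
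measures $w\mu_t$ converge weakly on $\mathbb R^2$ to $w\mu_Y$. The
function $m/w$ is bounded, and it is continuous except at the origin,
where $w\mu_Y$ has no mass. This finishes the case $p>2$.

Suppose now that $p<2$. Put $S=|X|^{1-q}$, and for $W\in L^2(N)$ let
$Y_W=WS+SW^*\in L^p(N)$. We first show that $Y$ is of this form. By
\eqref{klein} and the homogeneity of $m$, the functions
$t^{-1}(r-s)/(|r|^{1-q}+|s|^{1-q})$ have bounded norms in
$L^2(\pi_t)$ as $t\to0$. Let $W_t$ be their images under the isometry
$L^2(\pi_t)\to L^2(N)$ which takes $1_{E\times F}$ to $e_t(E)e(F)$.
Then $Y=|X_t|^{1-q}W_t+W_tS$. If $W$ is the real part of a weak
cluster point of $W_t$, we get $Y=Y_W$. In particular $\mu_Y$ is
defined, and $e(\{0\})Ye(\{0\})=0$.

Let $F_t(W)$ be the difference quotient in the definition of
$Q(X,Y_W)$. This is a nonnegative convex function of $W$. Since
$X\pm tY_W=\re(X\pm2tWS)$, the operator concavity of $s^q$ and
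H\"older's inequality give
\begin{align*}
\|X+tY_W\|_p^p+\|X-tY_W\|_p^p
&\le2\,\nu\big((S(|X|^p+4t^2W^*W)S)^q\big)\\
&\le2\,\|X\|_p^{p(1-q)}\big(\|X\|_p^p+4t^2\|W\|_2^2\big)^q .
\end{align*}
Hence $F_t(W)\le4p\|W\|_2^2$. Being convex, the functions $F_t$ are
therefore uniformly Lipschitz on bounded subsets of $L^2(N)$. The
integral in the statement, with $Y=Y_W$, is a bounded quadratic form
in $W$. So it is enough to prove that $F_t(W)$ converges to this
integral for a dense set of $W$.

We may thus assume that $W$ is bounded and that $W=Wf$, where
$f=1_{[\epsilon,1/\epsilon]}(|X|)$. Then $Y=Y_W$ is bounded,
$\rk Y<\infty$, and $f^\perp Yf^\perp=0$. The finite measures $\mu_t$
converge weakly to $\mu_Y$, and it remains to control $m$ near the
origin. Let $I=[-\delta,\delta]$ with $\delta<\epsilon/2$, and put
$G=e_t(I)Ye(I)$. On the one hand $G=e_t(I)fYe(I)$, and
$$\|e_t(I)f\|_2^2\le\pi_t(\{|r-s|\ge\epsilon/2\})
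\le4t^2\epsilon^{-2}\|Y\|_2^2 .$$
So $\|G\|_2=O(|t|)$. On the other hand $tG=e_t(I)(X_t-X)e(I)$ has
norm at most $2\delta$ and rank at most $\rk Y$, so
$\|G\|_2=O(\delta/|t|)$. Multiplying these estimates,
$\mu_t(I\times I)=O(\delta)$ uniformly in $t$. Summing over dyadic
scales gives $\int_{I\times I}m\,d\mu_t=O(\delta^{p-1})$, which
completes the proof.
\end{proof}

For $r,s\ge0$, not both zero, put
$$k_\pm(r,s)=\frac{r^{p-1}\pm s^{p-1}}{r\pm s},\qquad
\kappa(r,s)=\frac{r^p-s^p}{r^2-s^2},$$
with the limiting values when $r=s$. Note that $k_++k_-=2\kappa$.

\begin{corollary}\label{hess2}
Let $1<p<\infty$ and $p\neq2$. Let $x\in L^p(N)_+$, and let
$y=y_1+iy_2\in L^p(N)$ with $y_1,y_2$ selfadjoint. If $Q(x,y)$ and
$Q(x,iy)$ exist, then, with measures taken relative to $x$,
\begin{gather*}
Q(x,y)=p\int k_-\,d\mu_{y_1}+p\int k_+\,d\mu_{y_2},\\
Q(x,y)+Q(x,iy)=2p\int\kappa\,d\mu_y .
\end{gather*}
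If $p<2$, the compression of $y$ to the kernel of $x$ is zero.
\end{corollary}

\begin{proof}
Apply Lemma \ref{hess} in $M_2(N)$ to
$$X=\begin{bmatrix}x&0\\0&-x\end{bmatrix},\qquad
Y=\begin{bmatrix}y_1&-iy_2\\iy_2&-y_1\end{bmatrix}.$$
Here $X+tY$ is unitarily equivalent to the matrix with off-diagonal
entries $x+ty$ and $x+ty^*$, so $\|X+tY\|_p^p=2\|x+ty\|_p^p$. This
gives the first formula and the last assertion. For the second
formula use $\mu_{y_1}+\mu_{y_2}=\frac12(\mu_y+\mu_{y^*})$ and the
symmetry of $\kappa$.
\end{proof}

For $p=1$ an inequality will be enough. We write $\mathbb E$ for the
mean over $\zeta\in\mathbb T$.

\begin{lemma}\label{one}
If $x\in L^1(N)_+$, $y\in L^1(N)$ and $W\in N$, then
$$\liminf_{t\to0}\frac{\mathbb E\|x+t\zeta y\|_1-\|x\|_1}{t^2}\ \ge\
\frac12\re\nu(W^*y)-\frac18\nu\big(x(W^*W+WW^*)\big).$$
\end{lemma}

\begin{proof}
With $K=\im(\zeta W)$ we have
$\|x+t\zeta y\|_1\ge\re\nu(e^{-itK}(x+t\zeta y))$. Expand to second
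order in $t$, and use $\mathbb E(-i\zeta K)=W^*/2$ and
$\mathbb EK^2=(W^*W+WW^*)/4$.
\end{proof}

As in \cite{Plo,Rud}, the failure of $|s|^p$ to be smooth is itself a
source of information.

\begin{lemma}\label{sing}
Suppose that $p$ is not an even integer. Let $x\in L^p(M)$ and
$y\in M$, and let $l$ and $r$ be the left and right supports of $x$.
Then $\|l^\perp y\,r^\perp\|_p$ is determined by the function
$t\mapsto\|x+ty\|_p^p-\|x\|_p^p$ on $\mathbb R$.
\end{lemma}

\begin{proof}
Passing to $M_2(M)$ with its normalized trace, we may assume that $x$
and $y$ are selfadjoint. Let $k$ be the kernel projection of $x$, and
let $n$ be the integer part of $q$. Since $|t|^p$ is not a
polynomial, there is a finitely supported signed measure $\sigma$ on
$\mathbb R$ which annihilates the polynomials of degree at most
$2n+1$, and which has $\int|t|^p\,d\sigma=1$. We will show that
\begin{equation}\label{lim}
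\lim_{\epsilon\downarrow0}\ \epsilon^{-p}\int\|x+\epsilon ty\|_p^p\,
d\sigma(t)=\|kyk\|_p^p .
\end{equation}

Let $\ell(s)$ be $\log(1+s)$ minus its Taylor polynomial of degree
$n$. This function has constant sign for $s>0$, and
$|s|^p=c\int_0^\infty\ell(s^2/\lambda^2)\lambda^{p-1}d\lambda$ for a
constant $c$. We apply this to $x/\epsilon+ty$. The polynomial terms
have finite trace since $2n<p$, and they are annihilated by $\sigma$.
So the expression under the limit in \eqref{lim} equals
$c\int_0^\infty G_\epsilon(\lambda)\lambda^{p-1}d\lambda$, where
\begin{align*}
G_\epsilon(\lambda)&=\int\tau\log\big(1+\lambda^{-2}
(x/\epsilon+ty)^2\big)\,d\sigma(t)\\
&=2\int\log\Delta\big(1+t(x/\epsilon+i\lambda)^{-1}y\big)\,d\sigma(t).
\end{align*}
Here $\Delta$ is the Fuglede--Kadison determinant, which is
multiplicative on log-integrable operators \cite{HS}.

The last operator has inverse $1-t(x/\epsilon+ty+i\lambda)^{-1}y$,
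and both have norm $1+O(1/\lambda)$. Thus
$G_\epsilon(\lambda)=O(|\log\lambda|)$ for small $\lambda$. For large
$\lambda$ the logarithmic series gives
$G_\epsilon(\lambda)=O(\lambda^{-2n-2})$. Both bounds are uniform in
$\epsilon$. As $\epsilon\to0$, the resolvent
$(x/\epsilon+i\lambda)^{-1}$ tends *-strongly to $k/(i\lambda)$.
Hence the logarithm of the determinant tends to
$$\log\Delta\Big(1+\frac{t\,ky}{i\lambda}\Big)
=\log\Delta\Big(1+\frac{t\,kyk}{i\lambda}\Big)
=\frac12\,\tau\log\big(1+\lambda^{-2}(t\,kyk)^2\big).$$
By dominated convergence, and the same calculation in reverse, the
limit in \eqref{lim} is $\int\|t\,kyk\|_p^p\,d\sigma(t)=\|kyk\|_p^p$.
\end{proof}

\section{The image of an inner element.}

In this section $1\le p<\infty$, $p\ne2$, and $T:H^p(A)\to L^p(N)$ is
a linear isometry. Put $b=|T(1)|$, with support $s(b)$. Let $N_1$ be
the algebra of elements of $s(b)Ns(b)$ which commute with $b$. Then
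$\tau_1=\nu(b^p\,\cdot)$ is a faithful normal tracial state on $N_1$.
Multiplication by $b$ maps $L^p(N_1,\tau_1)$ isometrically onto the
space of elements of $s(b)L^p(N)s(b)$ which commute with the spectral
projections of $b$.

\begin{proposition}\label{unit}
If $v\in A$ is inner, then $T(v)=T(1)U$ for a unitary $U$ of $N_1$.
\end{proposition}

\begin{proof}
It suffices to find a unitary of $N$ with this property which
commutes with $b$. We are free to enlarge $N$, to multiply $T$ on the
left by a unitary, and to multiply $v$ by a scalar of modulus one.

Suppose that $p>1$, and put $x=T(1+v)$ and $y=T(i(1-v))$. If $\eta$
is the distribution of $v=e^{2i\vartheta}$, then
$$\|x+\zeta y\|_p^p=2^p\int|\cos\vartheta+\zeta\sin\vartheta|^p\,
d\eta,\qquad\zeta\in\mathbb C .$$
By Fubini's theorem we may rotate $v$ so that
$\int|\cos\vartheta|^{p-2}d\eta<\infty$. Dominated convergence then
shows that $Q(x,y)$ and $Q(x,iy)$ exist, and that
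$Q(x,y)=(p-1)Q(x,iy)$. Assuming as we may that $x\ge0$, we obtain
from Corollary \ref{hess2} that
$$\int\big(k_--(p-1)k_+\big)\,d\mu_{y_1}
+\int\big(k_+-(p-1)k_-\big)\,d\mu_{y_2}=0 .$$
Now $k_-/k_+=\tanh((p-1)u)/\tanh u$, where $u=\frac12\log(r/s)$. This
ratio lies between $1$ and $p-1$, and it equals $p-1$ only if $r=s$.
So both integrands have the sign of $2-p$. The first vanishes only on
the diagonal, and the second vanishes nowhere. Hence $\mu_{y_2}=0$,
and $y_1$ commutes with the spectral projections of $x$.

It follows that $y=y'+y''$, where $y'$ is selfadjoint, commutes with
$x$ and is supported by $s(x)$, and where
$y''\in s(x)^\perp L^p(N)s(x)^\perp$. We have $2T(1)=x-iy$ and
$2T(v)=x+iy$. Let $U$ be $(x-iy')^{-1}(x+iy')$ on $s(x)$, and $-1$ on
$s(x)^\perp$. This unitary commutes with $T(1)$, hence with $b$, and
$T(v)=T(1)U$.

Suppose that $p=1$. Assume that $T(1)=b$, and write $y=T(v)=W|y|$
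with $W$ unitary. We have
$\mathbb E\|b+t\zeta y\|_1=1+t^2/4+o(t^2)$. So the right side in
Lemma \ref{one}, with $x=b$, never exceeds $\frac14$. At our $W$ it
equals $\frac14$. Its first variation therefore vanishes there, which
says that $2y=Wb+bW$. That is, $2|y|=b+W^*bW$. The same argument for
the pair $|y|$, $W^*b$ gives $2b=|y|+W|y|W^*$. Hence
$2b=W^*bW+WbW^*$. The bounded sequence $W^nbW^{-n}$ is thus an
arithmetic progression in $L^1(N)$, and so it is constant. Therefore
$W$ commutes with $b$, and $y=bW$.
\end{proof}

\begin{corollary}\label{trans}
If every invariant projection is central, then $T=T(1)J(\cdot)$ on
$A$, for a unital normal trace preserving Jordan *-homomorphism
$J:M\to N_1$.
\end{corollary}

\begin{proof}
By Theorem \ref{inner} and Proposition \ref{unit}, we have
$T=T(1)\theta(\cdot)$ on $A$, where $\theta:A\to N_1$ is a unital
contraction which preserves the $L^p$ norm. Let $\Theta$ be the
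extension from Lemma \ref{taylor}. A unital contraction preserves the
relation $\re a\ge0$. So $\Theta$ is positive on $M$ by Lemma
\ref{approx} (2), and Lemma \ref{taylor} (2) applies.
\end{proof}

\section{The image of a corner.}

We keep the notation of Section 4. We assume now that
$p\notin\{2,4,6\}$ and that $T(1)=b$. Take $C$, $M_1$ and $A_1$ from
Theorem \ref{struct}. By Corollary \ref{trans}, $T=bJ(\cdot)$ on
$A_1$, for a trace preserving Jordan *-homomorphism $J:M_1\to N_1$.

Fix a nonzero $C$-corner $x=exe^\perp$. Then $e$ is central in $M_1$,
but it need not belong to $A$. Put
$$y=T(x),\quad d=\tau(x^*x),\quad P_1=J(e),\quad P_2=J(e^\perp),
\quad P_0=1-s(b),$$
and let
$$b_{\alpha,\beta}=b(\alpha P_1+\beta P_2),\qquad
F(\alpha,\beta,\gamma)=\|\alpha e+\beta e^\perp+\gamma x\|_p^p .$$
By \eqref{two}, for $\alpha,\beta>0$ we have
\begin{equation}\label{Fexp}
F(\alpha,\beta,\gamma)=F(\alpha,\beta,0)
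+q\,d\,\kappa(\alpha,\beta)|\gamma|^2+O(|\gamma|^4).
\end{equation}

The function $F$ is unchanged if $x$ is replaced by $u^*x$ for a
unitary $u\in M_1$. If $\alpha,\beta>0$, then (F1) provides such a
$u$ with $u(\alpha e+\beta e^\perp)\in A_1$. Therefore
\begin{equation}\label{exact}
\|b_{\alpha,\beta}+\gamma V^*y\|_p^p=F(\alpha,\beta,\gamma),
\qquad\gamma\in\mathbb C,
\end{equation}
where $V=J(u)+P_0$ depends on $\alpha$ and $\beta$. Similarly, let
$w_n$ be given by Lemma \ref{approx} (1) for $e$ and $A_1$, and put
$U_n=J(w_n)+P_0$. Then
\begin{equation}\label{limit}
\lim_n\|b_{\alpha,\beta}+\gamma U_n^*y\|_p^p=F(\alpha,\beta,\gamma),
\qquad\alpha,\beta,\gamma\in\mathbb C .
\end{equation}
The unitaries $V$ and $U_n$ commute with $b$ and with each $P_i$.

\begin{lemma}\label{comm}
We have $y=by_0+y'$, where $y'=P_0yP_0$, and where $y_0\in L^p(N_1)$
satisfies $P_1y_0P_1=P_2y_0P_2=0$. If $p<2$ then $y'=0$. Also
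$\tau_1(|y_0|^2)\le d$, with equality if $p>1$.
\end{lemma}

\begin{proof}
Suppose first that $p>1$. Let $\mu_{ij}$ be the measure of $P_iyP_j$
relative to $b$. Multiplication by $V^*$ does not change the measure
of $y$ relative to $b_{\alpha,\beta}$. Thus \eqref{Fexp},
\eqref{exact} and Corollary \ref{hess2} show that $y'=0$ if $p<2$,
and that
$$\sum_{i,j}\int\kappa(\alpha_ir,\alpha_js)\,d\mu_{ij}(r,s)
=d\,\kappa(\alpha_1,\alpha_2),\qquad\alpha_1,\alpha_2>0,$$
where $\alpha_0=0$. Let $K_q(u)=\sinh(qu)/\sinh u$, so that
$\kappa(r,s)=(rs)^{q-1}K_q(\log(r/s))$. With $\alpha_1=e^{u/2}$ and
$\alpha_2=e^{-u/2}$ the identity becomes
\begin{equation}\label{conv}
c_1e^{(q-1)u}+c_2e^{-(q-1)u}+\int K_q(u+t)\,d\rho(t)=d\,K_q(u),
\qquad u\in\mathbb R .
\end{equation}
Here $c_i=\int\kappa\,d(\mu_{ii}+\mu_{i0}+\mu_{0i})$. The positive
measure $\rho$ is the image of $(rs)^{q-1}\mu_{12}$ under
$\log(r/s)$, plus the image of $(rs)^{q-1}\mu_{21}$ under
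$\log(s/r)$.

We claim that $c_1=c_2=0$ and that $\rho$ is a point mass $d$ at $0$.
If $q<1$, then $c_1=c_2=0$ because $K_q$ is bounded. Also $K_q$ is
positive and integrable, so $\rho$ is finite. Taking Fourier
transforms we get $\hat\rho=d$ near $0$, which proves the claim in
this case.

If $q>1$, then $K_q(u)$ is comparable to $e^{(q-1)|u|}$, and their
ratio tends to $1$ at infinity. Letting $u\to\pm\infty$ in
\eqref{conv}, we find by dominated convergence that
\begin{equation}\label{mom}
c_1+\int e^{(q-1)t}\,d\rho=d=c_2+\int e^{-(q-1)t}\,d\rho .
\end{equation}
Since $K_q(u)=2\cosh((q-1)u)+K_{q-2}(u)$, it follows that
$$\int K_{q-2}(u+t)\,d\rho(t)=d\,K_{q-2}(u).$$
If $q<3$, then $K_{q-2}$ is integrable, and its integral is nonzero
because $q\neq2$. So the Fourier argument again identifies $\rho$. If
$q\ge3$, we let $u\to\pm\infty$ once more and use \eqref{mom}, to get
$$\int\cosh((q-3)t)\,d\rho=d\ge\int\cosh((q-1)t)\,d\rho .$$
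This also forces $\rho$ to be a point mass $d$ at $0$. In both cases
\eqref{mom} gives $c_1=c_2=0$, and the claim is proved.

By the claim, $y-y'=P_1yP_2+P_2yP_1$, and this element commutes with
the spectral projections of $b$. So it equals $by_0$, and
$\tau_1(|y_0|^2)=\rho(\{0\})=d$.

Now suppose that $p=1$. By \eqref{Fexp}, \eqref{exact} and Lemma
\ref{one}, for all $W\in N$,
\begin{equation}\label{var}
4\re\nu(W^*y)-\nu\big(b_{\alpha,\beta}(W^*W+WW^*)\big)
\le\frac{4d}{\alpha+\beta}.
\end{equation}
Let $\beta\to0$, and take $W\in P_1^\perp NP_1^\perp$. The quadratic
term disappears, so $P_1^\perp yP_1^\perp=0$. Likewise
$P_2^\perp yP_2^\perp=0$. Hence $y=P_1yP_2+P_2yP_1$.

The projections $f_j=1_{[1/j,\infty)}(b)$ have finite trace and
commute with every $U_n$. Let $\mathcal N$ be the semifinite von
Neumann algebra obtained by completing the union of the tracial
ultrapowers $(f_jNf_j)^\omega$. It contains $s(b)Ns(b)$, and $(U_n)$
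defines a unitary $U\in\mathcal N$ which commutes with $b$. Put
$Y=U^*y$. By \eqref{two},
$F(1,0,\gamma)+F(0,1,\gamma)=F(1,1,2\gamma)$. So \eqref{limit} gives
$$\|bP_1+\gamma Y\|_1+\|bP_2+\gamma Y\|_1=\|b+2\gamma Y\|_1 .$$
If $w_\gamma$ is the polar part of $b+2\gamma Y$, it follows that
$w_\gamma^*(bP_i+\gamma Y)$ and $(bP_i+\gamma Y)w_\gamma^*$ are
positive for $i=1,2$. Hence, with $g=b(P_1-P_2)$, we have
$w_\gamma^*g=gw_\gamma$ and $gw_\gamma^*=w_\gamma g$. Thus $w_\gamma$
commutes with $g^2=b^2$. Conjugating the positive element
$w_\gamma^*(b+2\gamma Y)$ by $b^{it}$ and subtracting, we see that
$\gamma w_\gamma^*(Y-b^{it}Yb^{-it})$ is selfadjoint.

As $\gamma\to0$ we have $\nu(w_\gamma^*b)\to\nu(b)$, so
$w_\gamma\to1$ weak* in $\mathcal N$. Therefore every scalar multiple
of $Y-b^{it}Yb^{-it}$ is selfadjoint, and this element is $0$. So $y$
commutes with $b$, and $y=by_0$. Finally, \eqref{var} with
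$\alpha=\beta=1$ and $W\in N_1$ gives $\tau_1(|y_0|^2)\le d$.
\end{proof}

\begin{proposition}\label{cor}
We have $T(x)=by_0$, where $y_0\in P_1N_1P_2+P_2N_1P_1$ is a partial
isometry with $y_0^2=0$ and $\tau_1(y_0^*y_0)=d$.
\end{proposition}

\begin{proof}
Take $y_0$ and $y'$ from Lemma \ref{comm}, and put $c=\|y'\|_p^p$. We
work in the tracial ultrapower $N_1^\omega$, with $U=(J(w_n))$ and
$Y=U^*y_0$. Then $Y=Y_{12}+Y_{21}$, where $Y_{ij}=P_iYP_j$. By
\eqref{limit},
\begin{equation}\label{star}
\|\alpha P_1+\beta P_2+\gamma Y\|_p^p+c|\gamma|^p
=\|\alpha e+\beta e^\perp+\gamma x\|_p^p
\end{equation}
for all $\alpha,\beta,\gamma$. In particular $\|Y\|_p^p+c=d$. We
first show that $|Y|=|y_0|$ is a projection, and that $c=0$.

Suppose that $p$ is not an even integer. We apply Lemma \ref{sing} to
the two sides of \eqref{star}, with $\alpha=1$, with $\gamma\neq0$
fixed, and with $\beta$ as the variable. By Gaussian elimination, the
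kernel projection of $P_1+\gamma Y$ has trace
$\tau_1(P_2)-\rk(Y_{21}Y_{12})$. The left support of $e+\gamma x$ is
$e$. If $r_\gamma$ is its right support, we obtain
$$\|e^\perp r_\gamma^\perp\|_p^p\le\tau_1(P_2)-\rk(Y_{21}Y_{12}).$$
As $\gamma\to0$ we have $r_\gamma\to e$ in norm, and the left side
tends to $\tau(e^\perp)=\tau_1(P_2)$. So $Y_{21}Y_{12}=0$. In the
same way $Y_{12}Y_{21}=0$. Thus $Y^2=0$, and the two supports of $Y$
are orthogonal.

We apply Lemma \ref{sing} again, now with $\gamma=1$ and with
$\alpha=\beta$ as the variable. This gives $1-2\rk Y=1-2d$, so
$\rk Y=d$. If $p>2$, H\"older's inequality gives
$\|Y\|_p^p\ge d^{1-q}\|Y\|_2^p=d$. If $p<2$, then $c=0$, and
$d=\|Y\|_p^p\le d^{1-q}\|Y\|_2^p\le d$. In either case $c=0$ and
H\"older's inequality is an equality. So $|Y|$ is a projection.

Suppose next that $p$ is even, so that $q\ge4$. Consider the
coefficient of $|\gamma|^4$ in the polynomial
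$\|P_1+\gamma Y\|_p^p+\|P_2+\gamma Y\|_p^p$. Since $P_1Y=YP_2$ and
$P_1+P_2=1$, it is a universal linear combination of $\|Y\|_4^4$ and
$\|Y^2\|_2^2$. Testing on $2\times2$ matrices by means of
\eqref{two}, we find that it is
$$q(q-1)\|Y\|_4^4+q(q-2)\|Y^2\|_2^2 .$$
We compare this coefficient, and also \eqref{four}, on the two sides
of \eqref{star}. With $\delta=\|Y\|_4^4-d$, the result is
\begin{align*}
(q-1)\,\delta+(q-2)\|Y^2\|_2^2&=0,\\
(q+1)\,\delta+2(q-2)\|Y^2\|_2^2&=0 .
\end{align*}
The determinant is $(q-2)(q-3)\neq0$. Hence
$\|Y\|_2^2=\|Y\|_4^4=d=\|Y\|_p^p+c$. Since $p>4$, H\"older's
inequality again shows that $c=0$ and that $|Y|$ is a projection.

In both cases $y=by_0$, where $y_0$ is a partial isometry with
$\|y_0\|_4^4=d=\|x\|_4^4$. Finally
$\|1+\zeta y_0\|_p=\|1+\zeta x\|_p$ for all $\zeta$. So \eqref{four}
gives $\|y_0^2\|_2=\|x^2\|_2=0$.
\end{proof}

\section{The main theorem and some applications.}

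\begin{proof}[Proof of Theorem \ref{main}]
A trace preserving Jordan *-homomorphism preserves $L^p$ norms, so
(iii) implies (ii), as in \cite{Yea}. Clearly (ii) implies (i). When
all invariant projections are central, (i) implies (iii) for every
$p\neq2$ by Corollary \ref{trans}. The failure for triangular
matrices is Proposition \ref{exotic} below.

It remains to prove that (i) implies (iii) when $p\notin\{2,4,6\}$.
We may assume that $T(1)=b$. Let $S$ be the span of $A_1$ and the
$C$-corners. By Theorem \ref{struct}, $S$ is dense in $H^p(A)$, and
$S+S^*$ is dense in $L^2(M)$. By Section 5, $T=b\,\theta(\cdot)$ on
$S$, where $\theta:S\to N_1$ is unital and preserves the $L^p$ norm.
Let $\Theta:L^2(M)\to L^2(N_1)$ be the extension from Lemma
\ref{taylor}. On $M_1$ it agrees with the Jordan homomorphism of
Section 5. By Lemma \ref{taylor} (2), we need only show that $\Theta$
is positive on $M$. This is already known on $z^\perp M\subset M_1$.

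The identity in Lemma \ref{taylor} (1) extends by continuity to all
$s_2,s_3\in L^2(M)$. So if $s_2,s_3\in M$ have bounded images, then
the Hilbert space adjoint of $\Theta$ takes
$\Theta(s_2)\circ\Theta(s_3)$ to $s_2\circ s_3$. Since $\Theta$ is an
isometry, for such $s_2,s_3$ we have
\begin{equation}\label{crit}
\|\Theta(s_2)\circ\Theta(s_3)\|_2=\|s_2\circ s_3\|_2
\quad\Longrightarrow\quad
\Theta(s_2\circ s_3)=\Theta(s_2)\circ\Theta(s_3).
\end{equation}

Let $x$ be a partial isometry in $e_0Me_0^\perp$. It is a $C$-corner,
by \eqref{corner}. Write $\theta(x)=y_0=y_{12}+y_{21}$, with
$y_{ij}=P_iy_0P_j$, as in Proposition \ref{cor}. Then $y_{12}$ and
$y_{21}$ are partial isometries, and $R=y_0y_0^*+y_0^*y_0$ is a
projection which commutes with $P_1$. It has the same trace as
$xx^*+x^*x$, so $\Theta(xx^*+x^*x)=R$ by \eqref{crit}. As $\Theta$
preserves inner products, the projection $P_1R$ has the same trace as
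$e_0(xx^*+x^*x)=xx^*$. A second use of \eqref{crit} now gives
$$\Theta(xx^*)=y_{12}y_{12}^*+y_{21}^*y_{21},\qquad
\Theta(x^*x)=y_{12}^*y_{12}+y_{21}y_{21}^* .$$
Thus, on the copy of $M_2$ generated by $x$, the map $\Theta$ is the
sum of a *-homomorphism and a *-antihomomorphism. In particular it is
positive there.

By Theorem \ref{struct} (i), each subprojection of $e_0$ is a sum of
projections of the form $xx^*$, and each subprojection of $z-e_0$ is
a sum of projections of the form $x^*x$. So these all have positive
images. By the two projections theorem \cite{Hal}, any projection
$f\le z$ is the sum of $f\wedge e_0$, of $f\wedge(z-e_0)$, and of an
element
$$c^2+cs\,x+x^*cs+x^*s^2x,$$
where $x$ is as above and $c,s\in M_+$ satisfy $c^2+s^2=xx^*$.
Approximating $c$ and $s$ by step functions of $c$, we see that this
element is a norm limit of sums of positive elements from our copies
of $M_2$. Hence $\Theta(f)\ge0$. So $\Theta$ is positive on $zM$ too.
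\end{proof}

We write $T_n$ for the upper triangular $n\times n$ matrices.

\begin{proposition}\label{exotic}
For $p=4$ and for $p=6$ there is a unital linear isometry $T$ from
$H^p(T_2)$ into the $L^p$ space of a finite dimensional algebra, such
that $T(e_{12})^2\neq0$. Thus $T$ is not a Jordan homomorphism, and
it has no isometric extension to $L^p(M_2)$.
\end{proposition}

\begin{proof}
Let $u\ge0$ be a two valued random variable with mean $1$. For $p=4$
let its values be $0$ and $2$, so that $\mathbb Eu^2=2$. For $p=6$
let them be the roots of $u^2-8u+\frac{20}3$, so that
$\mathbb Eu^2=\frac43$ and $\mathbb Eu^3=4$. Let $\varepsilon$ be an
independent symmetric sign, and define the random matrix
$$T\begin{bmatrix}\alpha&\gamma\\0&\beta\end{bmatrix}
=\begin{bmatrix}\alpha&\gamma\sqrt{u/2}\\
\varepsilon\gamma\sqrt{u/2}&\beta\end{bmatrix}.$$
For a $2\times2$ matrix $a$, put $\Sigma=\Tr a^*a$ and
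$\Pi=|\det a|^2$. By \eqref{two}, $\Tr|a|^4=\Sigma^2-2\Pi$ and
$\Tr|a|^6=\Sigma^3-3\Sigma\Pi$. Write $\sigma=|\alpha|^2+|\beta|^2$,
$\pi=|\alpha\beta|^2$ and $g=|\gamma|^2$. For the image,
$\Sigma=\sigma+gu$, and the mean of $\Pi$ over $\varepsilon$ is
$\pi+g^2u^2/4$. The expectations of the two traces are therefore
\begin{gather*}
\sigma^2+2\sigma g+\tfrac12g^2\,\mathbb Eu^2-2\pi,\\
\sigma^3+3\sigma^2g+\tfrac94\sigma g^2\,\mathbb Eu^2
+\tfrac14g^3\,\mathbb Eu^3-3(\sigma+g)\pi .
\end{gather*}
For our two choices of $u$ these equal $(\sigma+g)^2-2\pi$ and
$(\sigma+g)^3-3(\sigma+g)\pi$ respectively, as required. Also
$T(e_{12})^2=(\varepsilon u/2)1\ne0$. A unital isometry on $L^p(M_2)$
is a Jordan homomorphism \cite{Yea}, which gives the last assertion.
\end{proof}

In the remaining results $1\le p<\infty$ and $p\notin\{2,4,6\}$. The
first is the description by composition operators.

\begin{corollary}\label{compo}
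Let $A\subset M$ and $B\subset N$ be finite maximal subdiagonal
algebras, and let $T:H^p(A)\to H^p(B)$ be a linear isometry. Suppose
that $T(1)$ is outer, in the sense that $B\,T(1)$ is dense in
$H^p(B)$. Then $T=T(1)J(\cdot)$ on $A$, where $J$ is a unital normal
1-1 Jordan *-homomorphism between the $C^*$-envelopes $M$ and $N$,
and $J(A)\subset B$. If $T(1)=1$, then $T$ maps $A$ into $B$, and it
preserves the $L^r$ norm on $A$ for every $1\le r\le\infty$.
\end{corollary}

\begin{proof}
Take $J$ from Theorem \ref{main}. It is unital, since $|T(1)|$ has
support $1$. For $a\in A$ and $c\in B$ we have
$c\,T(1)J(a)=c\,T(a)\in H^p(B)$. By density $J(a)\in H^p(B)\cap N$,
and this space equals $B$ by (F2). If $T(1)=1$, then $T=J$ on $A$,
and $J$ preserves the trace.
\end{proof}

Thus a unital isometry of Hardy spaces is always a Jordan version of
the `Shilov isometries' of \cite{BL}. The next result should be
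compared with the description in \cite[Section 2]{BL} of the complete
isometries on $T_n$, where an arbitrary completely contractive
summand is allowed.

\begin{corollary}
A linear map $T:T_n\to M_m$ is an isometry for the Schatten $p$-norms
if and only if
$$T(a)=U\,\mathrm{diag}\{\lambda_1a,\dots,\lambda_ka,
\lambda_{k+1}a^t,\dots,\lambda_la^t,0\}\,V,\qquad a\in T_n,$$
for unitaries $U,V$ and positive scalars $\lambda_j$ with
$\sum\lambda_j^p=1$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main}. On each eigenspace of $b$ with nonzero
eigenvalue, $J$ is a unital Jordan *-homomorphism of $M_n$. It is
therefore unitarily equivalent to a direct sum of copies of the
identity map and of the transpose.
\end{proof}

\begin{corollary}
The space $H^p(A)$ embeds isometrically in $L^p(N)$ if and only if
$L^p(M)$ does. In particular, it embeds isometrically in a classical
$L^p$ space only if $M$ is commutative.
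\end{corollary}

Two questions are left open. We do not know whether Theorem
\ref{main} holds for $0<p<1$. Part I and Lemmas \ref{taylor} and
\ref{sing} remain available in that range, but our proofs that the
weight commutes with the range do not. We also do not know exactly
which subdiagonal algebras admit exceptional isometries when $p=4$ or
$p=6$.

\begin{thebibliography}{99}

\bibitem{AK} M. Anoussis and A. Katavolos, {\em Isometries of
$\mathcal C_p$-spaces of nest algebras}, J. London Math. Soc. (2)
{\bf 51} (1995), 175--188.

\bibitem{Arv} W. B. Arveson, {\em Analyticity in operator algebras},
Amer. J. Math. {\bf 89} (1967), 578--642.

\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, {\em Sharp
uniform convexity and smoothness inequalities for trace norms},
Invent. Math. {\bf 115} (1994), 463--482.

\bibitem{BK} B. V. R. Bhat and M. Kumar, {\em Lattices of logmodular
algebras}, Publ. Res. Inst. Math. Sci. {\bf 60} (2024), 507--537.

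\bibitem{BL} D. P. Blecher and L. E. Labuschagne, {\em Logmodularity
and isometries of operator algebras}, Trans. Amer. Math. Soc.
{\bf 355} (2003), 1621--1646.

\bibitem{BL2} D. P. Blecher and L. E. Labuschagne,
{\em Characterizations of noncommutative $H^\infty$}, Integral
Equations Operator Theory {\bf 56} (2006), 301--321.

\bibitem{DR} R. G. Douglas and W. Rudin, {\em Approximation by inner
functions}, Pacific J. Math. {\bf 31} (1969), 313--320.

\bibitem{Exe} R. Exel, {\em Maximal subdiagonal algebras}, Amer. J.
Math. {\bf 110} (1988), 775--782.

\bibitem{FGHS} K. Fang, T. Guo, J. Huang and F. Sukochev,
{\em Isometric structure in noncommutative symmetric spaces},
arXiv:2512.20972.

\bibitem{For} F. Forelli, {\em The isometries of $H^p$}, Canad. J.
Math. {\bf 16} (1964), 721--728.

\bibitem{HS} U. Haagerup and H. Schultz, {\em Brown measures of
unbounded operators affiliated with a finite von Neumann algebra},
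Math. Scand. {\bf 100} (2007), 209--263.

\bibitem{Hal} P. R. Halmos, {\em Two subspaces}, Trans. Amer. Math.
Soc. {\bf 144} (1969), 381--389.

\bibitem{dLR} K. de Leeuw and W. Rudin, {\em Extreme points and
extremum problems in $H_1$}, Pacific J. Math. {\bf 8} (1958),
467--485.

\bibitem{Lin} J. Lindenstrauss, {\em On operators which attain their
norm}, Israel J. Math. {\bf 1} (1963), 139--148.

\bibitem{PX} G. Pisier and Q. Xu, {\em Non-commutative $L^p$-spaces},
Handbook of the geometry of Banach spaces, Vol. 2, North-Holland,
Amsterdam, 2003, 1459--1517.

\bibitem{Plo} A. I. Plotkin, {\em Continuation of $L^p$-isometries},
J. Soviet Math. {\bf 2} (1974), 143--165.

\bibitem{Ric} \'E. Ricard, {\em H\"older estimates for the
noncommutative Mazur maps}, Arch. Math. (Basel) {\bf 104} (2015),
37--45.

\bibitem{Rud} W. Rudin, {\em $L^p$-isometries and equimeasurability},
Indiana Univ. Math. J. {\bf 25} (1976), 215--228.

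\bibitem{dlS} M. de la Salle, {\em Complete isometries between
subspaces of noncommutative $L_p$-spaces}, J. Operator Theory
{\bf 64} (2010), 265--298; arXiv:0707.0427.

\bibitem{Yea} F. J. Yeadon, {\em Isometries of non-commutative
$L^p$-spaces}, Math. Proc. Cambridge Philos. Soc. {\bf 90} (1981),
41--50.

\end{thebibliography}

\end{document}
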